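\documentclass[10pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}

\title{Green function rigidity and elliptic points of hypersurfaces under inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Gan and Shi proved the Green function rigidity conjecture for the conformal Laplacian in all dimensions $n\geq 3$ by means of the positive mass theorem. We give a proof that uses only a second order Taylor expansion at the pole and the second derivative test at one other point. It works equally well when the Green function equation is weakened to an inequality. As an application, we obtain a shorter proof of their theorem for the Paneitz operator, with a stronger conclusion in dimension three.
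\end{abstract}
\medskip
{\footnotesize \tableofcontents}

\section{Introduction}

A point of a hypersurface in $\RR^{n+1}$ is called \emph{elliptic} if the second fundamental form is definite there. By the Gauss equation, the scalar curvature is positive at such a point. The classical way to find one is to maximize the distance from a fixed point of $\RR^{n+1}$. Osserman \cite{Osserman} showed in this way that a hypersurface without elliptic points has the convex hull property: every bounded domain in it lies in the convex hull of its boundary.

We apply this idea to a problem on the GJMS operators $P_{2k}^g$ of \cite{GJMS}. Chen and Shi \cite{CS} observed that on a round sphere their Green functions depend only on the Euclidean distance $\|\cdot\|$, and proposed a converse, the \emph{Green Function Rigidity Conjecture} (\textbf{GFRC}). For $2k\neq n$ it reads as follows.

\begin{conjecture}
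Let $M^n\subset\RR^{n+1}$ be a closed embedded hypersurface with induced metric $g$, where $2k<n$ or $n$ is odd. If $P_{2k}^g$ has a Green function $G$, and
$$G(\cdot,Q)=c_{n,k}\|\cdot-Q\|^{2k-n},\qquad c_{n,k}=\frac{\Gamma(\frac n2-k)}{2^{2k}\pi^{\frac n2}\Gamma(k)},$$
for a single point $Q\in M$, then $M$ is a round sphere.
\end{conjecture}

Hypersurfaces are taken to be smooth and connected. The case $k=1$ concerns the conformal Laplacian
$$P_2^g=-\Delta_g+\frac{n-2}{4(n-1)}R_g .$$
It was settled for $n=3,4,5$ in \cite{CS}, and in general by Chen, Gan and Shi \cite[Theorem 1]{CGS}. The logarithmic version for surfaces was proved by Lai and Zhang \cite{LZ} with a moving plane method.

\begin{theorem}[Chen--Gan--Shi]\label{thm:main}
For every $n\geq3$, \textbf{GFRC} holds for the conformal Laplacian.
\end{theorem}

The proofs in \cite{CS,CGS} start from the inversion $I_Q$ centered at $Q$, which carries $M\setminus\{Q\}$ to a complete scalar-flat hypersurface $N$. In \cite{CGS}, a study of the Taylor coefficients of $M$ at $Q$ up to order $n/2$ produces coordinates in which the ADM mass of $N$ is defined. The mass is then shown to vanish, which requires a global mass formula when $n=8,12,\dots$. Finally, the positive mass theorem and the Hartman--Nirenberg theorem \cite{HN} identify $N$ with a hyperplane.

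Our observation is that the mass can be avoided altogether. The pole $Q$ is umbilical, so the height of $N$ over a suitable hyperplane tends to zero at infinity. If this height is not identically zero, then $N$ has an elliptic point, and so it is not scalar-flat. This argument proves more than Theorem \ref{thm:main}.

\begin{theorem}\label{thm:sub}
Let $M^n\subset\RR^{n+1}$, $n\geq3$, be a closed embedded hypersurface with induced metric $g$, and let $Q\in M$. If
$$P_2^g\,\|\cdot-Q\|^{2-n}\leq0\qquad\text{on }M\setminus\{Q\},$$
then $M$ is a round sphere.
\end{theorem}

\begin{remark}
The formula \eqref{eq:main} on which the proof rests appears in equivalent forms in \cite[Section 2]{CGS} and \cite[Proposition 4.1]{LZ}. In the case of equality, the umbilicity of $Q$ was proved in \cite{CS}, also by passing to the limit at $Q$. The way we locate an elliptic point is the classical one used in \cite{Osserman}. What is new is the use of an elliptic point in place of the mass. We prove everything that we need from these sources.
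\end{remark}

We next turn to the Paneitz operator $P_4^g$. Write $Y(M,[g])$ for the Yamabe constant.

\begin{theorem}\label{thm:Paneitz}
Let $n\geq3$, $n\neq4$, and $n\neq4j+2$ for all $j\geq2$. Then \textbf{GFRC} holds for $P_4^g$ on every closed embedded hypersurface $M^n\subset\RR^{n+1}$ with $Y(M,[g])>0$.
\end{theorem}

For $n\geq5$ this is \cite[Theorem 5]{CGS}. For $n=3$ the conclusion there is that $M$ is conformal to $\Sp^3$. We replace the polynomial divisibility arguments of \cite{CGS} by a parity argument, and then reduce to Theorem \ref{thm:main}. The dimensions excluded in Theorem \ref{thm:Paneitz} are not settled here.

Section \ref{sec:P2} contains the whole proof of Theorems \ref{thm:main} and \ref{thm:sub}. Section \ref{sec:P4} is devoted to Theorem \ref{thm:Paneitz} and is not needed for them.

\section{Elliptic points and GFRC for $P_2^g$}\label{sec:P2}

Place $Q$ at the origin. Let $\br$ be the position vector, $\bn$ a local unit normal, $II(X,Y)=\langle D_XY,\bn\rangle$ the second fundamental form, $H$ its trace and $\mathring{II}$ its trace-free part. For a function $F$ on $\RR^{n+1}$, the Hessian of its restriction to $M$ is
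\begin{equation}\label{eq:hess}
\nabla_g^2F=D^2F|_{TM}+\langle DF,\bn\rangle II .
\end{equation}
On $M\setminus\{Q\}$ set
$$\rho=\|\br\|^2,\qquad w=-\frac{2\langle\br,\bn\rangle}{\rho},\qquad S=II-wg .$$
Then $|\nabla_g\rho|^2=4\rho-w^2\rho^2$, and $\Delta_g\rho=2n-wH\rho$ by \eqref{eq:hess}. Hence
$$-\Delta_g\rho^{\frac{2-n}2}=\frac{n-2}{4}\,\rho^{\frac{2-n}2}\,(nw^2-2Hw).$$
Together with the Gauss equation $R_g=H^2-|II|^2$, this gives
\begin{equation}\label{eq:main}
\frac{4(n-1)}{n-2}\,\rho^{\frac{n-2}2}P_2^g\rho^{\frac{2-n}2}
=(\tr S)^2-|S|^2=n(n-1)\Big(w-\frac Hn\Big)^2-|\mathring{II}|^2=:\mathcal R .
\end{equation}
The hypothesis of Theorem \ref{thm:sub} is therefore $\mathcal R\leq0$.

Let $\be=\bn(Q)$ and $u=2\langle\br,\be\rangle/\rho$. Near $Q$, the hypersurface is the graph over $T_QM$ of a function $f(x)=\frac12II_Q(x,x)+o(|x|^2)$, and
$$\rho=|x|^2+f^2,\qquad\langle\br,\be\rangle=f,\qquad\langle\br,\bn\rangle=\frac{f-x\cdot\nabla f}{\sqrt{1+|\nabla f|^2}} .$$
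Since $x\cdot\nabla f=II_Q(x,x)+o(|x|^2)$, we have, uniformly in $\theta=x/|x|$ as $x\to0$,
\begin{equation}\label{eq:limits}
u=II_Q(\theta,\theta)+o(1),\qquad w=II_Q(\theta,\theta)+o(1).
\end{equation}

\begin{lemma}\label{lem:umbilic}
If $n\geq3$ and $\mathcal R\leq0$ near $Q$, then $Q$ is umbilical.
\end{lemma}

\begin{proof}
Let $\kappa$ be an eigenvalue of $\mathring{II}_Q$ of largest absolute value, with unit eigenvector $\theta$. Let $x\to0$ in the direction $\theta$. By \eqref{eq:main} and \eqref{eq:limits},
$$0\geq n(n-1)\kappa^2-|\mathring{II}_Q|^2\geq n(n-2)\kappa^2 .$$
So $\kappa=0$.
\end{proof}

\begin{proposition}\label{prop:elliptic}
If $II_Q=\lambda g$ and $u\not\equiv\lambda$, then $S$ is definite at some point of $M\setminus\{Q\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:limits}, $u$ extends continuously to $M$ with $u(Q)=\lambda$. Reversing $\bn$ near $Q$ changes the signs of both $u$ and $\lambda$, so we may pick $c$ with $\lambda<c<\max u$. The set $K=\{u\geq c\}$ is compact and does not contain $Q$. Choose $\varepsilon>0$ with $\varepsilon/\rho<\max u-c$ on $K$.

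Let $\mu$ be the maximum of $u+\varepsilon/\rho$ on $K$, attained at $P$. Since $\mu>\max u$, we have $u(P)>c$, so $K$ is a neighborhood of $P$ in $M$. Thus
$$F=\mu\rho-2\langle\br,\be\rangle-\varepsilon=\rho\,(\mu-u-\varepsilon/\rho)$$
has a local minimum on $M$ at $P$, with $F(P)=0$. By the first and second derivative tests and \eqref{eq:hess}, there is $a\in\RR$ such that, at $P$,
$$\mu\br-\be=a\bn,\qquad\mu g+a\,II\geq0 .$$
Taking the inner product of the first relation with $2\br/\rho$ gives $-aw=2\mu-u=\mu+\varepsilon/\rho$. The second relation now yields
$$aS=a\,II+\mu g+\frac\varepsilon\rho\,g\geq\frac\varepsilon\rho\,g .$$
Hence $S$ is definite at $P$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sub}]
A Green function with pole $Q$ is annihilated by $P_2^g$ away from $Q$, so under the hypothesis of either theorem $\mathcal R\leq0$. By Lemma \ref{lem:umbilic}, $II_Q=\lambda g$ for some $\lambda\in\RR$. If $s_1,\dots,s_n$ are the eigenvalues of $S$, then $\mathcal R=\sum_{i\neq j}s_is_j$, so $S$ is nowhere definite. Proposition \ref{prop:elliptic} gives $u\equiv\lambda$, that is,
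$$M\subset\Sigma:=\{z\in\RR^{n+1}:\lambda\|z\|^2=2\langle z,\be\rangle\}.$$
Here $\Sigma$ is a round sphere or a hyperplane. Being a compact $n$-manifold without boundary, $M$ is open and closed in $\Sigma$. So $M=\Sigma$, and $\Sigma$ is a sphere.
\end{proof}

\begin{remark}
The proof used only two derivatives of $M$, and it did not use connectedness. To match it with the description in the introduction, note that $u/2$ is the height function of $N=I_Q(M\setminus\{Q\})$, where $I_Q(z)=z/\|z\|^2$. The point $I_Q(P)$ locally maximizes the distance on $N$ from $-\be/\varepsilon$, and is an elliptic point of $N$.
\end{remark}

\section{Decay of curvature and GFRC for $P_4^g$}\label{sec:P4}

Let $A_g$ be the Schouten tensor and $J_g=\tr A_g=\frac{R_g}{2(n-1)}$. The $Q$-curvature and the Paneitz operator are
\begin{align}
Q_g&=-\Delta_gJ_g-2|A_g|^2+\frac n2J_g^2,\label{eq:Q}\\
P_4^gv&=\div_g\big(\nabla_g\Delta_gv+4A_g(\nabla_gv)-(n-2)J_g\nabla_gv\big)+\frac{n-4}2Q_gv.\label{eq:P4}
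\end{align}
For $n\neq4$ and $v>0$, conformal covariance states that
\begin{equation}\label{eq:cov}
P_4^gv=\frac{n-4}2\,Q_{\tilde g}\,v^{\frac{n+4}{n-4}},\qquad\tilde g=v^{\frac4{n-4}}g .
\end{equation}

Assume the hypotheses of Theorem \ref{thm:Paneitz}, with $G(\cdot,Q)=c_{n,2}\rho^{\frac{4-n}2}$, and keep the notation of Section \ref{sec:P2}. The induced metric of $N$ is $\hat g=\rho^{-2}g$, and $Q_{\hat g}=0$ by \eqref{eq:cov}.

We first describe the end of $N$. Put $\lambda=H(Q)/n$ and $x=r\theta$ with $|\theta|=1$. From now on, $k$ denotes the largest integer $k\leq n$ with $f-\frac\lambda2\rho=O(r^k)$, and $B$ is the term of degree $k$ in the Taylor expansion of $f-\frac\lambda2\rho$. Then $k\geq2$, and $B\neq0$ if $k<n$. If $k=2$, then $B(x)=\frac12\mathring{II}_Q(x,x)$.

The inversion sends $(x,f(x))$ to $(y,\psi)$, where $y=t\theta$, $t=r/\rho$ and $\psi=f/\rho$. Both $1/t=r(1+f^2/r^2)=r+O(r^3)$ and $\psi$ are smooth in $(r,\theta)$ up to $r=0$. So the end of $N$ is the graph of a function $\psi(y)$ which is smooth in $(1/t,\theta)$ up to $1/t=0$. Taylor's formula in $1/t$ gives
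$$\psi=\frac\lambda2+\psi_0+O_\infty(t^{1-k}),\qquad\psi_0=t^{2-k}B(\theta).$$
Here $O_\infty(t^{-m})$ means that the $y$-derivatives of each order $\ell\geq0$ are $O(t^{-m-\ell})$. Write $\nabla,\Delta$ for the Euclidean operators in $y$, and $\nabla_\theta,\Delta_\theta$ for those of $\Sp^{n-1}$. From $\hat g=|\ud y|^2+\ud\psi\otimes\ud\psi$ and the Gauss equation,
\begin{equation}\label{eq:decay}
\hat g=|\ud y|^2+O_\infty(t^{2-2k}),\quad A_{\hat g}=O_\infty(t^{-2k}),\quad R_{\hat g}=\sigma+O_\infty(t^{-2k-1}),
\end{equation}
where $\sigma=(\Delta\psi_0)^2-|\nabla^2\psi_0|^2$ is homogeneous of degree $-2k$.

\begin{proposition}\label{prop:decay}
We have $2k\geq n-1$.
\end{proposition}

\begin{proof}
Suppose that $2k\leq n-2$. We have $\sigma=\div X$ with $X=\Delta\psi_0\nabla\psi_0-\frac12\nabla|\nabla\psi_0|^2$, and
$$\langle X,\theta\rangle=t^{1-2k}\big((2-k)B\Delta_\theta B+(n-1)(k-2)^2B^2+(k-1)|\nabla_\theta B|^2\big).$$
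Differentiating the flux of $X$ through $\{|y|=t\}$ at $t=1$, we recover an identity from \cite[Section 2]{CGS}:
$$\int_{\Sp^{n-1}}\sigma=(n-2k)\int_{\Sp^{n-1}}\Big((n-1)(k-2)^2B^2+(2k-3)|\nabla_\theta B|^2\Big).$$
The right side is positive, because $B\neq0$, and $B$ is not constant on $\Sp^{n-1}$ when $k=2$.

On the other hand, \eqref{eq:Q} and \eqref{eq:decay} give
$$0=-2(n-1)Q_{\hat g}=\Delta\sigma+O(t^{-2k-3}).$$
By homogeneity $\Delta\sigma=0$, which means that $\Delta_\theta\sigma=2k(n-2-2k)\sigma$ on $\Sp^{n-1}$. Integration shows that $2k=n-2$. Then $\Delta_\theta\sigma=0$, so $\sigma$ is a positive constant on $\Sp^{n-1}$. Since $(\Delta\psi_0)^2\geq\sigma$, the function $\Delta\psi_0$ has a fixed sign there. Therefore
$$0\neq\int_{\Sp^{n-1}}\Delta\psi_0=(k-2)(k-n)\int_{\Sp^{n-1}}B .$$
This rules out $k=2$. It also rules out odd $k$, for which $B$ is an odd function. So $k=2j$ with $j\geq2$, and $n=4j+2$, contrary to our hypothesis.
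\end{proof}

The remaining step is the zero energy case of the positive energy argument for the Paneitz operator, due to Humbert--Raulot \cite{HR}, Hang--Yang \cite{HY} and Avalos--Laurain--Lira \cite{ALL}. We give it in full.

\begin{proof}[Proof of Theorem \ref{thm:Paneitz}]
Since $Y(M,[g])>0$, the operator $P_2^g$ has a positive Green function $G_2$ with pole $Q$, and $G_2=c_{n,1}\rho^{\frac{2-n}2}(1+o(1))$ at $Q$; see \cite{LP}. Regard $\phi=c_{n,1}^{-1}\rho^{\frac{n-2}2}G_2$ as a function on $N$. Then $\phi>0$, $\phi\to1$ at infinity, and by the conformal covariance of $P_2^g$,
\begin{equation}\label{eq:phi}
\Delta_{\hat g}\phi=\frac{n-2}2J_{\hat g}\phi .
\end{equation}
So $\bar g=\phi^{\frac4{n-2}}\hat g$ is scalar-flat. By Theorem \ref{thm:main}, it suffices to show that $\phi\equiv1$.

Let $\tau=\frac{n-2}2$. As $2k\geq\max\{4,n-1\}\geq\tau+2$, the right side of \eqref{eq:phi} is $O(t^{-\tau-2})$, while
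$$\Delta_{\hat g}t^{-\tau}=-(\tau^2+o(1))\,t^{-\tau-2}.$$
For large $T$ and then large $C$, the functions $Ct^{-\tau}\pm(\phi-1)$ are thus superharmonic on $\{t\geq T\}$, nonnegative on $\{t=T\}$, and tend to zero at infinity. Hence $|\phi-1|\leq Ct^{-\tau}$. Interior Schauder estimates for \eqref{eq:phi} on rescaled annuli improve this to $\phi-1=O_\infty(t^{-\tau})$.

Set $\beta=\frac{n-4}{n-2}$ and $\Phi=\phi^\beta$, so that $\bar g=\Phi^{\frac4{n-4}}\hat g$. By \eqref{eq:decay} and Proposition \ref{prop:decay}, $A_{\hat g}=O_\infty(t^{1-n})$. Consequently
$$\Delta_{\hat g}\Phi=\beta\Phi\Big(\frac{n-2}2J_{\hat g}+(\beta-1)|\nabla_{\hat g}\log\phi|^2\Big)=O_\infty(t^{1-n}).$$
Since $Q_{\hat g}=0$, formula \eqref{eq:P4} now shows that $P_4^{\hat g}\Phi=\div_{\hat g}Z$ for a vector field $Z$ on $N$ with $Z=O(t^{-n})$. By \eqref{eq:cov}, \eqref{eq:Q} and $J_{\bar g}=0$,
$$\div_{\hat g}Z=-(n-4)\,\Phi^{\frac{n+4}{n-4}}\,|A_{\bar g}|_{\bar g}^2 .$$
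The right side does not change sign, and the flux of $Z$ through $\{|y|=t\}$ tends to zero as $t\to\infty$. The divergence theorem gives $A_{\bar g}=0$.

It follows that $P_4^{\bar g}=\Delta_{\bar g}^2$. Applying \eqref{eq:cov} to $\hat g=(\Phi^{-1})^{\frac4{n-4}}\bar g$, we get $\Delta_{\bar g}^2\Phi^{-1}=0$. At infinity, $\Delta_{\bar g}\Phi^{-1}\to0$ and $\Phi^{-1}\to1$. The maximum principle gives first $\Delta_{\bar g}\Phi^{-1}\equiv0$ and then $\Phi\equiv1$. Thus $\phi\equiv1$, and $M$ is a round sphere.
\end{proof}

\end{document}
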